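\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Kbar}{\overline{\mathbb K}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Border rank of Kruskal tensors from one matrix]
{Border rank=rank for Kruskal tensors from one skew-symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short linear algebra proof of the theorem of Blomenhofer and
Lovitz that Kruskal tensors have border rank equal to their rank. Three
suitably chosen slices form a skew-symmetric matrix whose rank can be read
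off from the decomposition. The same construction proves their border rank
and uniqueness theorems for skew decompositions, under weaker hypotheses
and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an arbitrary field. A decomposition into nonzero terms
\begin{align}\label{eq:decomp}
  T=\sum_{i=1}^r a_i\otimes b_i\otimes c_i\in\K^{n_1\times n_2\times n_3}
\end{align}
bounds the rank and the border rank of $T$ from above by $r$. Lower bounds
are harder to come by, especially for border rank, where limits of shorter
decompositions have to be excluded as well.

Write $k_a$ for the \emph{Kruskal rank} of $a_1,\dots,a_r$, the largest
$k\le r$ such that any $k$ of these vectors are linearly independent, and
define $k_b$ and $k_c$ likewise. Kruskal \cite{Kruskal} proved that
\eqref{eq:decomp} is the only shortest decomposition of $T$ when
$2r\le k_a+k_b+k_c-2$. The border rank of these \emph{Kruskal tensors} was
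determined only recently, by Blomenhofer and Lovitz \cite{BL}, with tools
from algebraic geometry.

\subsection{Main results}
The purpose of this note is an elementary proof of their main theorem
\cite[Theorem 1.1]{BL}, in full generality.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
If \eqref{eq:decomp} satisfies $2r\le k_a+k_b+k_c-1$, then $T$ has rank $r$
and border rank $r$.
\end{theorem}

The proof is complete at the end of Section~\ref{sec:main}. As a supplement,
Section~\ref{sec:skew} treats skew decompositions. There,
Theorem~\ref{thm:skew} strengthens the uniqueness and border rank statements
\cite[Theorem 1.2(1),(3)]{BL}. We do not revisit the sharpness example or
the algorithm of that paper.

\subsection{Techniques}
Contracting $T$ with linear forms $\alpha,\beta,\gamma$ along its first,
second and third index gives three matrices $T_\alpha,T_\beta,T_\gamma$. We
arrange them as
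\begin{align}\label{eq:block}
  \begin{pmatrix}
    0 & T_\gamma & -T_\beta\\
    -T_\gamma^{\top} & 0 & T_\alpha\\
    T_\beta^{\top} & -T_\alpha^{\top} & 0
  \end{pmatrix}.
\end{align}
This matrix is linear in $T$, and a product tensor contributes rank at most
two. It is therefore enough to make its rank equal to $2r$. The inequality
in Theorem~\ref{thm:intro} lets us choose $\alpha,\beta,\gamma$ so that
every term of \eqref{eq:decomp} but the last survives in exactly one of the
three contractions, and so that the vectors which remain in the matrix are
linearly independent. The rank is then visibly $2r$.

\subsection{Related work}
The proof in \cite{BL} bounds the ranks of all linear combinations of the
matrices $a_ib_i^\top$. From this it computes the dimension of a variety of
low-rank contractions, both for $T$ and, after an auxiliary flattening
bound, for a generic tensor of smaller rank. The two are compared by
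semicontinuity of fiber dimension. One can shorten that route with the
border substitution method of Bl\"aser and Lysikov \cite{BlaeserLysikov} and
Landsberg and Micha{\l}ek \cite{LM}. It then still needs a rank bound on a
whole space of contractions, as well as the completeness of projective
varieties. Our proof needs neither: limits enter only through the fact that
minors are polynomials. The case $r=k_a=2e-1$, $k_b=k_c=e$ over $\mathbb C$
also follows from a computation of Lovitz \cite[Lemma 3.1]{Lovitz} with an
exponentially large Koszul flattening.

The closest earlier work is that of Sivan \cite{Sivan}, and the matrix
\eqref{eq:block} is the \emph{alternating contraction} used there to
decompose tensors in polynomial time. Sivan shows that it has rank $2r$ for
generic real $\alpha,\beta,\gamma$ under the uniqueness condition of Lovitz
and Petrov \cite{LP}, which follows from Kruskal's. This already implies
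that such tensors have border rank $r$, and the argument can be adapted to
the weaker inequality of Theorem~\ref{thm:intro}. However, it obtains the
rank from Lov\'asz's min--max theorem on generic sections of subspace
arrangements \cite{Lovasz}. Our contribution is the special choice of
$\alpha,\beta,\gamma$, which makes both that theorem and the passage through
the Lovitz--Petrov condition unnecessary.

With three slices taken along the same index, the block pattern
\eqref{eq:block} is Ottaviani's form \cite{Ott07} of Strassen's equations
\cite{Strassen}. Our division of the terms into three groups and one central
term was suggested by the hook-shaped obstruction designs of B\"urgisser and
Ikenmeyer \cite{BI}.

\section{Preliminaries}

\subsection{Notation}
We write $[r]=\{1,\dots,r\}$ and use angle brackets for linear spans. For
$u,v\in\K^n$, the symbol $u\wedge v$ denotes the matrix $uv^\top-vu^\top$,
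which has rank at most two. Two standard facts will be used.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item If $u_1,v_1,\dots,u_r,v_r\in\K^n$ are linearly independent, then
$\sum_{i=1}^r u_i\wedge v_i$ has rank $2r$, and its image is their span.
\item Let $\K$ be infinite. Given a subspace $W\subseteq\K^n$ and finitely
many vectors outside $W$, some linear form vanishes on $W$ and at none of
these vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the matrix sends a family dual to $u_1,v_1,\dots,u_r,v_r$ to
$-v_1,u_1,\dots,-v_r,u_r$. Part (b) holds because the annihilator of $W$ is
not a finite union of proper subspaces.
\end{proof}

\subsection{Border rank}

\begin{defi}
The \emph{rank} of a tensor is the least number of product tensors that sum
to it. Its \emph{border rank} is the least $s$ such that it lies in the
Zariski closure of the tensors of rank at most $s$.
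\end{defi}

\begin{remark}\label{rem:field}
Passing from $\K$ to its algebraic closure $\Kbar$ preserves Kruskal ranks.
It cannot increase border rank, since a Zariski closed subset of $\Kbar^N$
meets $\K^N$ in a Zariski closed set. For lower bounds we may thus assume
that $\K$ is infinite.
\end{remark}

\section{Border rank=rank from one matrix}\label{sec:main}

This section proves Theorem~\ref{thm:intro}. Regard the three factor spaces
as the summands of $V=\K^{n_1}\oplus\K^{n_2}\oplus\K^{n_3}$. For a linear
form $f$ on $V$, define a linear map $M_f$ from tensors to square matrices
by the trilinear formula
\begin{align}\label{eq:M}
  M_f(a\otimes b\otimes c)
  =f(a)\,b\wedge c+f(b)\,c\wedge a+f(c)\,a\wedge b .
\end{align}
For $f=(\alpha,\beta,\gamma)$, the matrix $M_f(T)$ is \eqref{eq:block}.

\begin{lemma}\label{lem:bound}
If a tensor $S$ has border rank $s$, then $\rk M_f(S)\le 2s$.
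\end{lemma}
\begin{proof}
The matrix \eqref{eq:M} has rank at most two. Indeed, unless it is zero, we
may assume by cyclic symmetry that $f(a)\ne0$, and then it equals
\begin{align}\label{eq:factor}
  f(a)\,\Big(b-\frac{f(b)}{f(a)}\,a\Big)\wedge
        \Big(c-\frac{f(c)}{f(a)}\,a\Big).
\end{align}
So the minors of $M_f$ of size $2s+1$ vanish on all tensors of rank at most
$s$, and hence on their Zariski closure.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T=\sum_{i=1}^r a_i\otimes b_i\otimes c_i$ be a tensor over any field,
with $2r\le k_a+k_b+k_c-1$. Then $T$ has rank $r$ and border rank $r$.
\end{theorem}
\begin{proof}
Since border rank $\le$ rank $\le r$, only the lower bound on border rank is
needed. By Remark~\ref{rem:field} we may take $\K$ infinite, and by
Lemma~\ref{lem:bound} it suffices to find $f$ with $\rk M_f(T)=2r$.

The hypothesis says that the nonnegative integers $r-k_a$, $r-k_b$, $r-k_c$
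add up to at most $r-1$. So there is a partition
$[r-1]=A\sqcup B\sqcup C$, possibly with empty parts, such that
\[
  |A|\ge r-k_a,\qquad |B|\ge r-k_b,\qquad |C|\ge r-k_c .
\]
As $|B\cup C|\le k_a-1$, the span of the $a_i$ with $i\in B\cup C$ contains
no other $a_j$. By Lemma~\ref{lem:basic}(b), we can define $f$ on the first
summand of $V$ so that $f(a_i)=0$ exactly for $i\in B\cup C$. Define it
likewise on the other two summands, so that $f(b_i)=0$ exactly for
$i\in A\cup C$ and $f(c_i)=0$ exactly for $i\in A\cup B$. Scale the three
parts of $f$ so that $f(a_r)=f(b_r)=f(c_r)=1$. Then
\begin{equation}\label{eq:normal}
\begin{split}
  M_f(T)={}&\sum_{i\in A}f(a_i)\,b_i\wedge c_i
          +\sum_{i\in B}f(b_i)\,c_i\wedge a_i
          +\sum_{i\in C}f(c_i)\,a_i\wedge b_i\\
         &+(b_r-a_r)\wedge(c_r-a_r),
\end{split}
\end{equation}
and all coefficients are nonzero. The three families
\[
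  (a_i)_{i\in[r]\setminus A},\qquad
  (b_i)_{i\in[r]\setminus B},\qquad
  (c_i)_{i\in[r]\setminus C}
\]
have at most $k_a$, $k_b$ and $k_c$ members, respectively, and they lie in
different summands of $V$. Together they are therefore linearly independent.
Hence so are the $2r$ factors of the wedge products in \eqref{eq:normal},
and $\rk M_f(T)=2r$ by Lemma~\ref{lem:basic}(a).
\end{proof}

\section{The same matrix for skew decompositions}\label{sec:skew}

We now consider a sum of nonzero terms
\begin{align}\label{eq:skew}
  T=\sum_{i=1}^r t_i\in\Lambda^3(\K^n),\qquad t_i=a_i\wedge b_i\wedge c_i,
\end{align}
in the third exterior power, over a field of any characteristic. \emph{Skew
rank} and \emph{border skew rank} are defined as before, with such terms in
place of product tensors. Put $U_i=\langle a_i,b_i,c_i\rangle$, and write
$U_I=\sum_{i\in I}U_i$ for a set $I$ of indices.

The right-hand side of \eqref{eq:M} makes sense for all $a,b,c\in\K^n$ and
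is alternating in them. It thus defines a linear map on $\Lambda^3(\K^n)$,
again denoted $M_f$, and Lemma~\ref{lem:bound} holds for border skew rank
with the same proof. If $f$ is nonzero on $U_i$, then \eqref{eq:factor}
shows that
\begin{align}\label{eq:plane}
  M_f(t_i)=u_i\wedge v_i\quad\text{for a basis $u_i,v_i$ of }U_i\cap\ker f.
\end{align}

There are no longer three summands on which to choose $f$ separately. We
follow Sivan \cite{Sivan} in using a hyperplane section of the $U_i$
instead. The lemma we need is a special case of Lov\'asz's theorem
\cite{Lovasz}. We prove it directly, by the exchange argument familiar from
the linear case of Rado's theorem \cite{Rado}.

\begin{lemma}\label{lem:section}
Let $\K$ be infinite, and let $U_1,\dots,U_m\subseteq\K^n$ be subspaces of
dimensions $d_i\ge1$. Assume that $\dim U_I>\sum_{i\in I}(d_i-1)$ for all
nonempty $I\subseteq[m]$. Then there is a linear form $f$, nonzero on every
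$U_i$, for which the sum of the spaces $U_i\cap\ker f$ is direct.
\end{lemma}
\begin{proof}
Choose vectors $x_{ij}\in U_i$ for $i\in[m]$ and $j\in[d_i]$, in such a way
that every subfamily which is independent for some choice is independent for
ours. This is possible because it only requires finitely many nonzero
polynomials on $\prod_i U_i^{d_i}$ not to vanish. Let $F$ be the family of
all $x_{ij}$ with $j\ge2$.

We claim that $F$ together with any one vector $x_{\ell1}$ is independent.
Otherwise, take a minimal dependent subfamily $D$, and let $I$ be the set of
first indices occurring in it. Then
\[
  \dim\langle D\rangle=|D|-1\le\sum_{i\in I}(d_i-1)<\dim U_I ,
\]
so $U_i\not\subseteq\langle D\rangle$ for some $i\in I$. Replacing a member
$x_{ij}$ of $D$ by a vector of $U_i\setminus\langle D\rangle$ makes $D$
independent, contrary to our choice. This proves the claim.

By Lemma~\ref{lem:basic}(b), some $f$ vanishes on $F$ and at no $x_{\ell1}$.
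Then $x_{i2},\dots,x_{id_i}$ is a basis of $U_i\cap\ker f$, and these bases
together form the independent family $F$.
\end{proof}

\begin{theorem}\label{thm:skew}
Let $T$ be given by \eqref{eq:skew}, over any field.
\begin{enumerate}[(a)]
\item If $\dim U_I\ge2|I|+1$ for all nonempty $I\subseteq[r]$, then $T$ has
skew rank $r$ and border skew rank $r$.
\item If $\dim U_I\ge2|I|+2$ for all $I\subseteq[r]$ with $|I|\ge2$, then
\eqref{eq:skew} is the only shortest skew decomposition of $T$, up to the
order of its terms.
\end{enumerate}
In particular, if any $k\le r$ of the $U_i$ are in direct sum, then (a)
applies when $2r\le3k-1$, and (b) applies when $2r\le3k-2$.
\end{theorem}
\begin{proof}
It suffices to prove both parts over $\Kbar$, so let $\K$ be infinite.

(a) Take $f$ from Lemma~\ref{lem:section}. By \eqref{eq:plane} and
Lemma~\ref{lem:basic}(a),
\begin{align}\label{eq:image}
  \rk M_f(T)=2r,\qquad \im M_f(T)=\bigoplus_{i=1}^r(U_i\cap\ker f).
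\end{align}
Hence the border skew rank is at least $r$.

(b) By (a), the skew rank is $r$. Let $T=\sum_{j=1}^r t'_j$ be a skew
decomposition with associated spaces $U'_j$, and suppose that one of them,
say $U'_1$, is none of the $U_i$. Then $U'_1$ contains a vector outside all
$U_i$, and hence a two-dimensional subspace $L$ contained in no $U_i$. We
have $\dim(L+U_I)\ge2|I|+2$ for every $I\subseteq[r]$: by the choice of $L$
if $|I|\le1$, and by hypothesis otherwise. So Lemma~\ref{lem:section}
applies to $U_1,\dots,U_r,L$. It gives a form $f$, nonzero on $L$, such that
\eqref{eq:image} holds and the line $L\cap\ker f$ is not contained in
$\im M_f(T)$.

On the other hand, $\im M_f(T)$ has dimension $2r$ and lies in
$\sum_j\im M_f(t'_j)$, which has dimension at most $2r$. The two spaces are
thus equal, and
\[
  L\cap\ker f\subseteq U'_1\cap\ker f=\im M_f(t'_1)\subseteq\im M_f(T),
\]
a contradiction. Therefore each $t'_j$ is a multiple of some $t_i$. The
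$t_i$ are linearly independent, since a relation would shorten
\eqref{eq:skew}. Comparing coefficients, each $t_i$ is the sum of those
$t'_j$ that are proportional to it. Both decompositions have $r$ terms, so
each of these sums has exactly one.

The last assertion follows from $\dim U_I\ge3\min\{|I|,k\}$.
\end{proof}

\begin{remark}
For an ordinary decomposition \eqref{eq:decomp}, apply the proof of (a) to
the spaces $\langle a_i,b_i,c_i\rangle\subseteq V$. With
Lemma~\ref{lem:bound}, it shows that $T$ has border rank $r$ as soon as
\[
  \dim\langle a_i:i\in I\rangle+\dim\langle b_i:i\in I\rangle
  +\dim\langle c_i:i\in I\rangle\ge2|I|+1
\]
for all nonempty $I\subseteq[r]$. This is the uniqueness condition of
\cite{LP}, relaxed by one.
\end{remark}

\appendix
\section{An example}

We follow the proof of Theorem~\ref{thm:main} for the $3\times3\times3$
tensor
\[
  T=e_1^{\otimes3}+e_2^{\otimes3}+e_3^{\otimes3}+(e_1+e_2+e_3)^{\otimes3}.
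\]
Here $r=4$ and $k_a=k_b=k_c=3$, so the hypothesis holds with equality. The
partition $A=\{1\}$, $B=\{2\}$, $C=\{3\}$ leads to
$f=(e_1^\top,e_2^\top,e_3^\top)$. With $J$ the all-ones matrix and
$N_i=J+e_ie_i^\top$, we get
\[
  M_f(T)=\begin{pmatrix}0&N_3&-N_2\\-N_3&0&N_1\\N_2&-N_1&0\end{pmatrix}.
\]
A kernel vector $(x,y,z)$ satisfies $N_3y=N_2z$, which says that $y_3=z_2=0$
and that $y$ and $z$ have the same coordinate sum. Together with the other
two block rows, this makes $(x,y,z)$ a multiple of $(e_1,e_2,e_3)$. So the
matrix has rank $8$, and $T$ has border rank $4$ over every field. In this
symmetric case, $M_f(T)$ is the matrix whose Pfaffians give the Aronhold
invariant of a plane cubic \cite{Ott09}.

\end{document}
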